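\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\TT}{\mathbb T}\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cs}{\mathrm C^*}\newcommand{\K}{\mathrm K}\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Heis}{Heis}
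\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
\textbf{\Large C*-superrigidity of 2-step nilpotent groups\\[2pt] beyond finite generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract.}
We show that the Morita equivalence class of the group C*-algebra determines an arbitrary torsion-free 2-step nilpotent group up to a twist by roots of square-free order. This gives C*-superrigidity whenever the centre is finitely generated, free or divisible, and it leaves finitely many possibilities for a group of finite rank. We then prove that some hypothesis is necessary: there are non-isomorphic torsion-free 2-step nilpotent groups of finite rank with isomorphic group C*-algebras, and continuum many countable ones can share one C*-algebra.
\end{quote}

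\section{Introduction}

A torsion-free nilpotent group is orderable, so it can be read off from the units of its complex group ring. It is much less clear how much of the group survives in the norm completion. A discrete group $G$ is called \emph{C*-superrigid} if $\Cs_{\mathrm{red}}(H)\cong\Cs_{\mathrm{red}}(G)$ implies $H\cong G$ for every group $H$. We call it \emph{stably C*-superrigid} if Morita equivalence of the two algebras already implies $H\cong G$.

Torsion-free abelian groups are C*-superrigid by Scheinberg's theorem \cite{S}, and Ioana, Popa and Vaes \cite{IPV} raised the problem for general torsion-free groups. Eckhardt and Raum proved that torsion-free finitely generated 2-step nilpotent groups are C*-superrigid \cite[Theorem A]{ER}, and Omland \cite{O} did so for free nilpotent groups of finite rank. In the other direction, Curda, Hua and Slutsky \cite{CHS} recently found torsion-free groups that are not C*-superrigid. Their examples are non-amenable free products.

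Eckhardt and Raum asked whether their theorem extends beyond finitely generated groups. We show that it extends a long way, but not to all groups. Throughout, $Z(G)$ is the centre of $G$, and $I(G)\le Z(G)$ is the group of elements having a positive power in $[G,G]$. A \emph{binomial ring} is a torsion-free commutative ring closed under the operations $a\mapsto\binom ak$, such as a subring of $\QQ$ or the $p$-adic integers. Our groups need not be countable.

\begin{introtheorem}\label{A}
A torsion-free 2-step nilpotent group $G$ is stably C*-superrigid in each of the following cases.
\begin{enumerate}
\item Some subgroup between $I(G)$ and $Z(G)$ is a direct sum of additive groups of binomial rings. This holds if $I(G)$ or $Z(G)$ is finitely generated, free abelian or divisible.
\item $G/Z(G)$ is free abelian.
\item $G/Z(G)$ has finite rank and $[G,G]$ has rank at most one.
\end{enumerate}
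\end{introtheorem}

\noindent Cases (i) and (ii) each contain the theorem of Eckhardt and Raum. Case (iii) covers all subgroups of the rational Heisenberg groups.

Without any hypothesis we can still say how far the group is determined. Write $I=I(G)$ and $I_\QQ=I\otimes\QQ$, and let $\widetilde G$ be the central product of $G$ and $I_\QQ$ over $I$. A homomorphism $\delta:G/Z(G)\to I_\QQ/I$ defines the \emph{twist}
\[
G_\delta=\{gc\mid g\in G,\ c\in I_\QQ,\ c+I=\delta(gZ(G))\}\le\widetilde G .
\]

\begin{introtheorem}\label{B}
Let $G$ be a torsion-free 2-step nilpotent group and let $H$ be a group such that $\Cs_{\mathrm{red}}(H)$ is Morita equivalent to $\Cs(G)$. Then $H\cong G_\delta$ for some $\delta$ whose values have square-free order.

If $G/Z(G)$ has finite rank $n$, then $\delta$ can be chosen to be annihilated by the product of the primes $p\le n/2+1$. In this case there are only finitely many such groups $H$ up to isomorphism, and all are commensurable with $G$.
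\end{introtheorem}

\noindent The twist cannot be removed. For a commutative ring $R$, let $\Heis_r(R)$ be the set $R^r\times R^r\times R$ with the product $(x,y,c)(x',y',c')=(x+x',y+y',c+c'+x\cdot y')$. Let $\zeta\in\CC$ be a primitive third root of unity.

\begin{introtheorem}\label{C}
There is $r_0$ such that the following holds for all rings $\ZZ[\zeta]\subset R\subset\QQ(\zeta)$ with $\frac12\notin R$.
\begin{enumerate}
\item If $R$ is invariant under complex conjugation, then $\Heis_r(R)$ is stably C*-superrigid for all $r$.
\item Otherwise, for every $r\ge1$ there is a torsion-free 2-step nilpotent group $H\not\cong\Heis_r(R)$ such that $\Cs(H)$ and $\Cs(\Heis_r(R))$ are Morita equivalent. For $r\ge r_0$ they are isomorphic.
\end{enumerate}
\end{introtheorem}

\noindent For example, $\Heis_{r_0}(\ZZ[\zeta,\frac1{2-\zeta}])$ is not C*-superrigid. It has finite rank and its commutator subgroup has rank two, so the bound in Theorem \ref{A}(iii) is optimal. The two groups in Theorem \ref{C}(ii) are distinguished by an Arf invariant, like the dihedral and quaternion groups of order eight. The finiteness statement in Theorem \ref{B} is also optimal in the following sense.

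\begin{introcorollary}\label{D}
There are arbitrarily large finite families of pairwise non-isomorphic torsion-free 2-step nilpotent groups of finite rank with isomorphic group C*-algebras. Among countable groups of infinite rank there is such a family with the cardinality of the continuum.
\end{introcorollary}

Let us describe the proofs. As in \cite{ER}, we view $\Cs(G)$ as a bundle of noncommutative tori over the dual of $Z(G)$ and use Elliott's work \cite{E}. The invariant recovered in \cite{ER} is the commutator form, which no longer determines the group once finite generation is dropped. Instead, in the spirit of Scheinberg's theorem, we compare $G$ and $H$ inside a group of homotopy classes of unitaries. Their extension cocycles become cohomologous with coefficients in a relative $\K_1$-group. A de la Harpe--Skandalis determinant maps this group to integer-valued polynomials, and the square-free orders come from the denominators of the Bernoulli numbers.

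For Theorem \ref{C} we reglue the bundle by inner automorphisms, which is a case of the twisting by principal bundles studied in \cite{ENO}. The result is the C*-algebra of a twist $G_\delta$. We then undo the regluing by unitaries which are only defined away from the trivial character, but become central as they approach it.

We do not decide in general which twists preserve the C*-algebra. In particular, our examples only use the prime $2$, and we leave open whether odd primes are needed in Theorem \ref{B}. We also do not compute $r_0$.

Section \ref{s2} collects preliminaries. In Section \ref{s3} we show that the class of torsion-free 2-step nilpotent groups is recognised by Morita equivalence. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}, and Theorem \ref{C} and Corollary \ref{D} in Section \ref{s5}.

\section{Preliminaries and various results}\label{s2}

Abelian groups are written additively and count as 2-step nilpotent. We write $u_g$ for the canonical unitaries, $\eps$ for the trivial character of any group, and $\e(s)=\exp(2\pi is)$.

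\subsection{Actions on torsion-free abelian groups}

The following classical fact underlies Scheinberg's theorem, see \cite[Chapter 8]{HM}.

\begin{lemma}\label{bohr}
Let $Y$ be a torsion-free abelian group. Every continuous function $\widehat Y\to\TT$ with value $1$ at $\eps$ is uniquely of the form $u_y\e(f)$ with $y\in Y$ and $f\in C(\widehat Y,\RR)$, $f(\eps)=0$.
\end{lemma}

\noindent Hence an isomorphism $\Cs(Y')\to\Cs(Y)$ preserving the trivial characters induces an isomorphism $Y'\to Y$. The next result is proved in \cite[Section 2.1]{ER} for $Z=\ZZ^n$, by a dimension argument.

\begin{proposition}\label{action}
Let $Y$ and $Z$ be torsion-free abelian groups, and let a group $H$ act on $Y$ by automorphisms with finite orbits. If $\Cs(Y)^H\cong\Cs(Z)$, then the action is trivial.
\end{proposition}

\begin{proof}
Let $q:\widehat Y\to\widehat Z$ be dual to $\Cs(Z)\cong\Cs(Y)^H\subset\Cs(Y)$. After a translation, $q(\eps)=\eps$. Let $F\subset\widehat Y$ be the compact set of fixed points. A point $\psi\in F$ is the only common zero of the invariant functions $\sum_{y'\in Hy}|u_{y'}-\psi(y)|^2$, $y\in Y$. Thus $q^{-1}(q(\psi))=\{\psi\}$, and it suffices to show that $q(F)$ is dense.

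Let $z_1,\dots,z_n\in Z$ be linearly independent and write $u_{z_j}\circ q=u_{y_j}\e(f_j)$. By uniqueness, $y_j$ and $f_j$ are invariant, so $f_j$ factors through $q$. A relation $\sum m_jy_j=0$ therefore gives $u_{\sum m_jz_j}$ a continuous logarithm on $\widehat Z$. Hence the $y_j$ are linearly independent.

Choose $t_i\in\Hom(Y,\RR)$ with $t_i(y_j)=\delta_{ij}$. Averaging over the finite orbits, we may take the $t_i$ invariant. For $s\in\RR^n$ put $\psi_s=\e\circ\sum s_it_i\in F$. Then $q(\psi_s)(z_j)=\e(s_j+f_j(\psi_s))$. A bounded continuous perturbation of the identity of $\RR^n$ is surjective by Brouwer's theorem. So $q(F)$ maps onto the dual of every finitely generated subgroup of $Z$, and is dense.
\end{proof}

\subsection{Central extensions and integer-valued polynomials}

For a torsion-free 2-step nilpotent group $G$ we write $Z=Z(G)$, $I=I(G)$ and $B=G/Z$. The commutator $ghg^{-1}h^{-1}$ induces a non-degenerate alternating form $\omega:B\times B\to I$. In particular $B$ is torsion-free, and non-central elements have infinite conjugacy classes. A section $s:B\to G$ defines the extension cocycle $\sigma$ by $s(b)s(b')=\sigma(b,b')s(b+b')$. We put $\partial f(b,b')=f(b)+f(b')-f(b+b')$.

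Each twist $G_\delta$ is a central extension of $B$ by $Z$ with commutator form $\omega$. If $\delta$ lifts to a homomorphism $\tilde\delta:B\to I_\QQ$, then $g\mapsto g\tilde\delta(gZ)$ is an isomorphism $G\to G_\delta$.

For a torsion-free abelian group $Y$, let $P(Y)\subset\Sym(Y\otimes\QQ)$ be the additive span of the products $\binom{y_1}{k_1}\cdots\binom{y_m}{k_m}$ with $y_i\in Y$ and $m,k_i\ge1$. It contains $Y$. If $Y$ is finitely generated, then by P\'olya's theorem $P(Y)$ consists of the integer-valued polynomials on $\Hom(Y,\ZZ)$ that vanish at $0$. We write $\lin f\in Y\otimes\QQ$ for the component of degree one of $f$.

\begin{lemma}\label{binomial}
If $C$ is a direct sum of additive groups of binomial rings, then every homomorphism $Y\to C$ extends to $P(Y)$.
\end{lemma}

\begin{proof}
Each coordinate $Y\to R_j$ extends to an algebra homomorphism $\Sym(Y\otimes\QQ)\to R_j\otimes\QQ$, which maps $P(Y)$ into $R_j$. An element of $P(Y)$ involves only finitely many elements of $Y$, so almost all of its images vanish.
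\end{proof}

\subsection{The bundle of noncommutative tori}

We identify a $C(X)$-algebra with the continuous sections of its bundle of fibres. A $C(X)$-linear *-homomorphism that is bijective on all fibres is an isomorphism, see \cite[Appendix C]{W}.

Put $A=\Cs(G)$ and $X=\widehat Z$. The centre of $A$ is $C(X)$. The fibre $A_\chi$ is the twisted group C*-algebra $\Cs(B,\chi\circ\sigma)$ by \cite[Theorem 1.2]{PR}. We denote its canonical faithful trace by $\tau_\chi$ and extend traces to matrices without normalisation. We have $A_\eps=\Cs(B)$, and we put $J=\ker(A\to A_\eps)$. As a ring, $\K_*(A_\eps)$ is the exterior algebra $\bigwedge B$, where $b=[u_b]$.

In the rest of this subsection, $Z$ may be any central subgroup with torsion-free abelian quotient $B$. This lets us pass to finitely generated subgroups $G_0\le G$, equipped with $Z\cap G_0$. Put
\[
V=\Hom(Z,\RR),\qquad V_\ZZ=\Hom(Z,\ZZ),\qquad\chi_t=\e\circ t\quad(t\in V).
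\]
Let $\iota_t$ be contraction with $t\circ\omega$ on $\bigwedge B\otimes\RR$. Its overall sign is a matter of convention and plays no role. For compact $\Omega\subset V$, let $A_\Omega$ be the pull-back of $A$ along $t\mapsto\chi_t$.

\begin{theorem}[{\cite[Theorem 2.2 and its proof, Lemma 2.3, Theorem 3.1]{E}, \cite[Sections 3--6]{ENO}}]\label{elliott}
Let $G$ be finitely generated.
\begin{enumerate}
\item For compact convex $\Omega\subset V$ and $t\in\Omega$, the evaluation $A_\Omega\to A_{\chi_t}$ is an isomorphism on K-theory. Hence each $x\in\K_*(A_\eps)$ has a parallel transport $x(t)\in\K_*(A_{\chi_t})$, $t\in V$.
\item For $x\in\K_0(A_\eps)$, every tracial state of $A_{\chi_t}$ maps $x(t)$ to the component of degree zero of $\exp(\iota_t)x$.
\item For $\lambda\in V_\ZZ$ we have $x(\lambda)=\exp(\iota_\lambda)x$.
\end{enumerate}
\end{theorem}

\noindent The value in (ii) is an integer combination of Pfaffians. So it is a polynomial with integer coefficients in the numbers $t(\omega(b,b'))$, of degree at most $\frac12\rank B$.

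\begin{corollary}\label{global}
Let $G$ be not necessarily finitely generated and let $y\in\K_*(A)$. Then $\iota_t(y_\eps)=0$ for all $t\in V$. If $y\in\K_0(A)$, then every tracial state of every fibre takes the integer value $\rank(y_\eps)$ on $y$.
\end{corollary}

\begin{proof}
By continuity of K-theory we may assume that $G$ is finitely generated. The transport of $x=y_\eps$ is $x(t)=y_{\chi_t}$. So $\exp(\iota_\lambda)x=x$ for $\lambda\in V_\ZZ$. As $\iota_\lambda$ is nilpotent, this gives $\iota_\lambda x=0$, and then $\iota_tx=0$ by linearity. Now apply (ii).
\end{proof}

\subsection{Absorption of the Jiang--Su algebra}

The following results on the Jiang--Su algebra $\cZ$ are only used in Lemma \ref{join}.

\begin{theorem}\label{js}
Let $D$ be a unital separable nuclear C*-algebra.
\begin{enumerate}
\item If $D$ has a unital subhomogeneous subalgebra without characters, then $D^{\otimes\infty}$ is $\cZ$-stable \textup{\cite[Theorem 1.1]{DT}}.
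\item If $D$ is a $C(T)$-algebra with $\cZ$-stable fibres over a finite-dimensional compact metrisable space $T$, then $D$ is $\cZ$-stable \textup{\cite[Theorem 4.6]{HRW}}.
\item If $D$ is $\cZ$-stable, then each unitary in $D$ with trivial $\K_1$-class is homotopic to $1$ in the unitary group of $D$ \textup{\cite{J,Hua}}.
\end{enumerate}
\end{theorem}

\section{Characterising group C*-algebras of 2-step nilpotent groups}\label{s3}

In this section $G$ is torsion-free and 2-step nilpotent, and $H$ is a group such that $\Cs_{\mathrm{red}}(H)$ is Morita equivalent to $A=\Cs(G)$. Then $\Cs_{\mathrm{red}}(H)$ is nuclear, so $H$ is amenable. Since both algebras are unital, there are a full projection $p\in M_k(A)$ and an isomorphism
\[
\varphi:\Cs(H)\to pM_k(A)p .
\]

\begin{theorem}\label{recognise}
The group $H$ is torsion-free and 2-step nilpotent. One can choose $p$ and $\varphi$ such that $p_\eps$ is the matrix unit $e_{11}$ and $\varphi$ induces isomorphisms
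\[
\Cs(Z(H))\to\Cs(Z)p\qquad\text{and}\qquad\Cs(H/Z(H))\to\Cs(B)p_\eps
\]
that preserve the trivial characters.
\end{theorem}

\begin{proof}
The trivial character of $H$ corresponds to an irreducible representation $\pi$ of $A$ for which $\pi(p)$ has rank one. As $p$ is full, $\pi$ has finite dimension $d$. Its normalised trace factors through a fibre and takes the value $1/d$ on $p$. By Corollary \ref{global}, $d=1$. Applying the automorphism $u_g\mapsto\pi(g)u_g$, we may assume that $\pi$ is trivial. Then $p_\eps$ has rank one, and the fibre of $pM_k(A)p$ at $\eps$ is $\Cs(B)p_\eps\cong\Cs(B)$.

The centre of $pM_k(A)p$ is $C(X)p$, and $X$ is connected. Hence $H$ has no non-trivial finite normal subgroup. Let $Y\le H$ be the subgroup of elements with finite conjugacy class. A finite conjugacy class of torsion elements generates a finite group by Dicman's lemma, so $Y$ is torsion-free. Therefore $Y$ is abelian and the centre of $\Cs(H)$ is $\Cs(Y)^H$, see the proofs in \cite[Section 2.2]{ER}. Proposition \ref{action} gives $Y=Z(H)$. Comparing centres and the fibres at $\eps$, we obtain the two isomorphisms. The second shows that $H/Z(H)$ is torsion-free abelian. So $H$ is torsion-free and 2-step nilpotent.

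It remains to trivialise the line bundle $p_\eps$. Write $[p_\eps]=1+c+\dotsb$, where $c\in\bigwedge^2B$ is, up to sign, its first Chern class. Given $b\in B$, Lemma \ref{bohr} provides $h\in H$ such that the unitary $\varphi(u_h)+1-p$ has class $b\wedge[p_\eps]$ at $\eps$. By Corollary \ref{global}, $\iota_t(c)=0$ and $\iota_t(b\wedge c)=0$. So the contraction of $c$ with the functional $t(\omega(b,\cdot))$ vanishes. For $b\in B$ and $t\in\Hom(Z,\QQ)$, these functionals separate the points of $B\otimes\QQ$, because $\omega$ is non-degenerate. Thus $c=0$ and the line bundle is trivial.

After enlarging $k$, some unitary in the identity component conjugates $p_\eps$ to $e_{11}$. We conjugate $p$ and $\varphi$ by a unitary lift of it to $M_k(A)$.
\end{proof}

\noindent By Lemma \ref{bohr}, we can now identify $Z(H)$ with $Z$ and $H/Z(H)$ with $B$.

\section{C*-superrigidity without finite generation}\label{s4}

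We derive Theorems \ref{A} and \ref{B} from Theorem \ref{cocycle}, which compares the extension cocycles of $G$ and $H$. Its main ingredient is the following determinant. Let $N_n$ be the product of the primes not exceeding $n/2+1$.

\begin{proposition}\label{det}
There is a homomorphism $\Phi:\K_1(J)\to Z+P(I)\subset P(Z)$ with the following properties.
\begin{enumerate}
\item $\Phi[u_zp+1-p]=\rank(p_\eps)\,z$ for all $z\in Z$ and all projections $p\in M_k(A)$.
\item For each $x\in\K_1(J)$ there is $n$ with $N_n\lin\Phi(x)\in Z$. If $B$ has finite rank, one can take $n=\rank B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We again allow $Z$ to be any central subgroup with torsion-free abelian quotient. Assume first that $G$ is finitely generated, and put $n=\rank B$.

Let $w\in1+M_k(J)$ be unitary and let $\Omega\subset V$ be compact and convex with $0\in\Omega$. The kernel $J_\Omega\subset A_\Omega$ of evaluation at $0$ has trivial K-theory by Theorem \ref{elliott}(i). After enlarging $k$, there is thus a piecewise smooth path of unitaries $w_s\in1+M_k(J_\Omega)$ from $1$ to the pull-back of $w$. Put
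\[
d_w(t)=\frac1{2\pi i}\int_0^1\tau_{\chi_t}\bigl(\dot w_s(t)w_s(t)^*\bigr)\,ds\qquad(t\in\Omega).
\]
This integral is additive under concatenation and under products of paths. For a loop, it is the trace of the $\K_0$-class given by Bott periodicity \cite[Section 1]{HS}. Since $\K_0(J_\Omega)=0$, we obtain a function $d_w:V\to\RR$ which is independent of all choices, is additive in $w$, and vanishes at $0$.

Let $\lambda\in V_\ZZ$. Then $\chi_\lambda=\eps$, so $w_s(\lambda)$ is a loop over $\Cs(B)$ and $d_w(\lambda)\in\ZZ$. If $w$ is homotopic to $1$ in $1+M_k(J)$, we can pull back this homotopy and find $d_w(\lambda)=0$. Hence $\Phi[w]=d_w|_{V_\ZZ}$ defines a homomorphism from $\K_1(J)$ to the integer-valued functions on $V_\ZZ$.

We have $A_{\Omega+\lambda}=A_\Omega$. So a path chosen over a convex set containing $\Omega$ and $\Omega+\lambda$ gives two paths in $M_k(A_\Omega)$ with the same endpoints. Therefore
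\[
q_\lambda(t)=d_w(t+\lambda)-d_w(t)
\]
is, on $\Omega$, the trace of an element of $\K_0(A_\Omega)$. By Theorem \ref{elliott}(ii), and since $\Omega$ is arbitrary, $q_\lambda$ is a polynomial of degree at most $n/2$ with integer coefficients in the numbers $t(\omega(b,b'))$. A function on $V_\ZZ$ with polynomial differences is a polynomial. Thus $f=\Phi[w]$ lies in $P(Z)$.

If $\mu\in V_\ZZ$ vanishes on $I$, then $q_\lambda(\mu)=q_\lambda(0)$, that is, $f(\lambda+\mu)=f(\lambda)+f(\mu)$. Writing $Z=I\oplus Z'$, we conclude that $f\in P(I)+Z'$.

For (ii), consider the polynomial $Q(s)=f(s\lambda)$. It satisfies
\[
Q(s+1)-Q(s)=q_\lambda(s\lambda)=\sum_{j\le n/2}a_js^j\qquad\text{with }a_j\in\ZZ .
\]
Hence $\lambda(\lin f)=Q'(0)=\sum_ja_j\mathrm B_j$, where the $\mathrm B_j$ are the Bernoulli numbers. By the von Staudt--Clausen theorem, the denominator of $\mathrm B_j$ is square-free and its prime factors are at most $j+1$. So $\lambda(N_n\lin f)\in\ZZ$ for all $\lambda\in V_\ZZ$, which proves (ii). For (i), the path $w_s(t)=\e(s\,t(z))p_{\chi_t}+1-p_{\chi_t}$ gives $d_w(\lambda)=\rank(p_\eps)\lambda(z)$.

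For general $G$, the group $\K_1(J)$ is the direct limit of the corresponding groups for the finitely generated subgroups. An inclusion $G_0\le G_1$ induces trace-preserving maps of fibres. So the function $d_w$ computed for $G_1$ is the one computed for $G_0$, composed with the restriction $t\mapsto t|_{Z\cap G_0}$. The maps $\Phi$ are therefore compatible, and they define $\Phi$ in the limit. Property (ii) passes to the limit. So does (i), because $p$ is homotopic to a projection over some $\Cs(G_0)$.
\end{proof}

\begin{theorem}\label{cocycle}
Let $G$ and $H$ be as in Section \ref{s3}. There are extension cocycles $\sigma_G,\sigma_H:B\times B\to Z$ and a map $f:B\to P(I)$ such that
\[
\sigma_H-\sigma_G=\partial f .
\]
For each $b\in B$ there is $n$ with $N_n\lin f(b)\in I$. If $B$ has finite rank, one can take $n=\rank B$.
\end{theorem}

\begin{proof}
Consider the group of unitaries $w\in M_k(A)$ such that $w_\eps=y\oplus1_{k-1}$ for a unitary $y\in C(\widehat B)$ with $y(\eps)=1$. Let $\Pi$ be the direct limit over $k$ of its groups of path components. The homotopy class of $y$ defines a homomorphism $\Pi\to B$. We claim that
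\[
1\longrightarrow\K_1(J)\longrightarrow\Pi\longrightarrow B\longrightarrow1
\]
is a central extension.

The unitaries $u_g$ show surjectivity. If $y=\e(a)$ and $\tilde a\in A$ is a self-adjoint lift of $a$, then $w$ is homotopic to $w(\e(-\tilde a)\oplus1)\in1+M_k(J)$. This gives exactness in the middle. Next, a path between two elements of $1+M_k(J)$ has $y_s=\e(a_s)$ with $a_s(\eps)=0$ and $a_0=a_1=0$. Lift $(a_s)$ to a self-adjoint path in $A$ that vanishes at both ends. The same correction moves the whole path into $1+M_k(J)$, which gives injectivity. Finally, let $v\in M_k(A)$ and $w\in1+M_k(J)$ be unitary. Then $vwv^*\oplus1$ is the conjugate of $w\oplus1$ by $v\oplus v^*$, which is homotopic to $1$. So $\K_1(J)$ is central.

Choose $p$ and $\varphi$ as in Theorem \ref{recognise}. Then
\[
j_G(g)=[u_g]\qquad\text{and}\qquad j_H(h)=[\varphi(u_h)+1-p]
\]
define homomorphisms to $\Pi$ that cover the quotient maps to $B$. For $z\in Z=Z(H)$ we have $\varphi(u_z)=u_z\e(a)p$ with $a\in C(X,\RR)$ and $a(\eps)=0$. So Proposition \ref{det}(i) gives $\Phi j_H(z)=z=\Phi j_G(z)$.

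Choose sections $s_G$ and $s_H$, and define $\kappa:B\to\K_1(J)$ by $j_H(s_H(b))=\kappa(b)j_G(s_G(b))$. Then $j_H\sigma_H-j_G\sigma_G=\partial\kappa$, and hence $\sigma_H-\sigma_G=\partial(\Phi\kappa)$. Write $\Phi\kappa(b)=z(b)+f(b)$ with $z(b)\in Z$ and $f(b)\in P(I)$, and absorb $z(b)$ into the section $s_H$. The claim on $\lin f$ follows from Proposition \ref{det}(ii) and $Z\cap I_\QQ=I$.
\end{proof}

\noindent Note that $\partial f$ takes values in $Z\cap P(I)=I$.

\begin{proof}[Proof of Theorem \ref{B}]
Put $\ell=\lin f:B\to I_\QQ$. Taking linear parts gives $\sigma_H-\sigma_G=\partial\ell$. As this has values in $I$, the map $\delta(b)=\ell(b)+I$ is a homomorphism. Its values have the asserted orders. The section $b\mapsto s_G(b)\ell(b)$ of $G_\delta$ has cocycle $\sigma_H$, so $G_\delta\cong H$.

If $B$ has finite rank $n$, then $I$ has finite rank too. So $B/N_nB$ and $N_n^{-1}I/I$ are finite, and there are finitely many choices of $\delta$. The preimage of $\ker\delta$ in $G$ is a subgroup of finite index in both $G$ and $G_\delta$.
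\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In case (i), Lemma \ref{binomial} extends the inclusion of $I$ to a homomorphism $\rho:P(I)\to Z$. Then $\sigma_H-\sigma_G=\partial(\rho f)$ is a coboundary with values in $Z$, so $H\cong G$.

In the other cases we show that the map $\delta$ of Theorem \ref{B} lifts to $I_\QQ$. This is clear in case (ii). In case (iii), $\delta$ is a finite sum of maps to groups $\ell^{-1}I/I$ with $\ell$ prime. So it suffices to show that $M=\Hom(B,I)$ maps onto $\Hom(B,I/\ell I)$.

We may assume that $\ell I\ne I$, so that $I$ embeds into the localisation $\ZZ_{(\ell)}$. Put $n=\rank B$. Evaluation on a maximal independent subset embeds $M$ into $\ZZ_{(\ell)}^n$, while $b\mapsto\omega(b,\cdot)$ embeds $B$ into $M$. Hence $M\otimes\ZZ_{(\ell)}$ is free of rank $n$, and $\dim_{\FF_\ell}M/\ell M=n$. The map $M/\ell M\to\Hom(B,I/\ell I)$ is injective and its target has dimension at most $n$. So it is surjective.
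\end{proof}

\section{Heisenberg groups that are not C*-superrigid}\label{s5}

Put $\cO=\ZZ[\zeta]$ and let $\cO\subset R\subset\QQ(\zeta)$ be a ring with $\frac12\notin R$. As $\cO$ is a principal ideal domain, $R$ is its localisation at $S=\cO\cap R^\times$. Moreover $R/2R=\cO/2\cO=\FF_4$.

Let $G=\Heis_r(R)$. Then $Z=I=R$, $B=R^{2r}$ and $\omega((x,y),(x',y'))=x\cdot y'-x'\cdot y$. Put $v_0=(e_1,\zeta e_1)\in B$ and $\eta=\omega(v_0,\cdot)$, so that $\eta(x,y)=y_1-\zeta x_1$. Squaring is additive modulo $2$, so $\delta(v)=\frac12\eta(v)^2+R$ is a homomorphism. Our second group is
\[
H=G_\delta=\{(v,c)\in B\times\QQ(\zeta)\mid c-\tfrac12\eta(v)^2\in R\}\le\Heis_r(\QQ(\zeta)).
\]

\subsection{Distinguishing the groups}

For a 2-step nilpotent group $L$, put $M=\Hom(R,L/Z(L))$. Let $\nu_R(L)$ be the number of classes in $M/2M$ that contain a homomorphism which lifts to a homomorphism $R\to L$. This is an isomorphism invariant of $L$.

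\begin{lemma}\label{arf}
If $R\ne\overline R$, then $\nu_R(G)=4^{2r-1}+3\cdot4^{r-1}$ and $\nu_R(H)=4^{2r-1}-3\cdot4^{r-1}$.
\end{lemma}

\begin{proof}
There is a prime $\pi\in S$ with $\bar\pi\notin S$. An additive endomorphism of $R$ has the form $a\mapsto\alpha a+\beta\bar a$ with $\alpha,\beta\in\QQ(\zeta)$. The $\bar\pi$-adic valuations of its values at $\pi^{-k}$ show that $\beta=0$. So $\Hom(R,R)=R$ and $\Hom(R,B)=B$.

Let $v=(x,y)\in B$ and $q(v)=x\cdot y$. The homomorphisms $R\to\Heis_r(\QQ(\zeta))$ lifting $a\mapsto av$ are the maps $a\mapsto(av,\frac12q(v)a^2+\lambda(a))$ with $\lambda$ additive. Such a map takes values in $G$ exactly when $2\lambda(a)\in q(v)a^2+2R$ for all $a$. In that case $2\lambda$ is $R$-linear. Since squaring is not $\FF_4$-linear, a lift to $G$ exists if and only if $q(v)\in2R$. In the same way, a lift to $H$ exists if and only if $q(v)+\eta(v)^2\in2R$.

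On $\FF_4^{2r}$ the form $q$ is hyperbolic. The form $q+\eta^2$ is the orthogonal sum of $r-1$ hyperbolic planes and $y_1^2+x_1y_1+\zeta^2x_1^2$. This last form is anisotropic, because $s^2+s\in\{0,1\}$ for $s\in\FF_4$. The stated numbers are the standard counts of zeros for these two types of forms.
\end{proof}

\subsection{A Morita equivalence}

Define $T:\CC\to\RR$ by $T(\alpha+\beta\zeta)=\beta$ for real $\alpha,\beta$. The pairing $T(aa')$ is unimodular on $\cO$, and $T(a^2)\equiv T(a)\pmod2$ for $a\in\cO$. Choose $\ZZ$-bases $n_1,n_2$ and $z_1,z_2$ of $\cO$ with $T(n_jz_k)=\delta_{jk}$. The space
\[
\widetilde X=\{(\chi,t)\in X\times\CC\mid\chi(a)=\e(T(ta))\text{ for all }a\in\cO\}
\]
is a covering of $X=\widehat R$, on which $\cO$ acts by deck transformations $t\mapsto t+n$.

\begin{lemma}\label{gauss}
For $y\in R$ and $c\in\frac12y^2+R$ there are continuous functions $F_{y,c}:\widetilde X\to\TT$ such that
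\[
F_{y,c}F_{y',c'}=F_{y+y',c+c'},\qquad F_{0,c}(\chi,t)=\chi(c),\qquad F_{y,c}(\chi,t+n)=\chi(ny)F_{y,c}(\chi,t)\quad(n\in\cO).
\]
\end{lemma}

\begin{proof}
Choose $m\in S$ with $y,2c\in m^{-1}\cO$. By unimodularity, for each $(\chi,t)\in\widetilde X$ there is $s\in t+\cO$, unique modulo $m\cO$, such that $\chi(a)=\e(T(sa))$ for all $a\in m^{-1}\cO$. Put
\[
F_{y,c}(\chi,t)=\e\bigl(T(yts-\tfrac12ys^2+cs)\bigr).
\]
Replacing $s$ by $s+n$ with $n\in m\cO$ changes the argument of $\e$ by
\[
T(yn(t-s))+\tfrac12T(2cn-yn^2).
\]
The first term is an integer. So is the second, since $2cn$ and $yn^2$ lie in $\cO$ and $2cn=y^2n=(yn^2)^2$ in $\FF_4$. Hence the value does not depend on $s$, and therefore not on $m$ either. It is continuous because $s-t$ can locally be chosen constant. The three identities follow from the formula with $m$ sufficiently divisible.
\end{proof}

Put $b_k=(n_kv_0,0)\in G$ for $k=1,2$. These two elements commute. Let $A'$ be the $C(X)$-algebra of continuous sections $a(\chi,t)\in A_\chi$ over $\widetilde X$ that satisfy
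\[
a(\chi,t+n_k)=u_{b_k}\,a(\chi,t)\,u_{b_k}^*\qquad(k=1,2).
\]

\begin{proposition}\label{morita}
We have $\Cs(H)\cong A'$, and $A'$ is Morita equivalent to $A=\Cs(G)$.
\end{proposition}

\begin{proof}
For $h=(v,c)\in H$ put $U_h=F_{\eta(v),c}\,u_{(v,0)}$. In $A_\chi$ we have $u_{b_k}u_{(v,0)}u_{b_k}^*=\chi(n_k\eta(v))u_{(v,0)}$, so the third identity of Lemma \ref{gauss} shows that $U_h\in A'$. By the first two identities, $h\mapsto U_h$ is multiplicative and induces a $C(X)$-linear *-homomorphism $\Cs(H)\to A'$. On each fibre it sends the canonical unitaries to scalar multiples of the canonical unitaries. So the fibre maps are surjective and preserve the faithful canonical traces. Hence they are isomorphisms.

Consider the continuous sections $\xi$ over $\widetilde X$ with $\xi(\chi,t+n_k)=u_{b_k}\xi(\chi,t)$. Since $b_1$ and $b_2$ commute, they form an $A'$--$A$ bimodule which is isomorphic to $A$ locally over $X$. With the inner products $\xi_1\xi_2^*$ and $\xi_1^*\xi_2$, it is an imprimitivity bimodule.
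\end{proof}

\subsection{Asymptotically central unitaries}

A bounded section $a$ over $X\setminus\{\eps\}$ is \emph{asymptotically central} if $\|[a_\chi,d_\chi]\|\to0$ as $\chi\to\eps$, for all $d\in A$. Every element of $A$ has this property, since $A_\eps$ is commutative. Let $\cN$ be the C*-algebra of bounded continuous asymptotically central sections that commute with $u_{b_1}$ and $u_{b_2}$. This is a variant of Paschke's dual algebra \cite{P}. Our aim is the following statement.

\begin{proposition}\label{null}
There is $r_0$, independent of $R$, such that for $r\ge r_0$ and $z\in R$ the unitary $u_z$ is homotopic to $1$ in the unitary group of $\cN$.
\end{proposition}

We first find such a homotopy in a model algebra. Let $\Gamma=\{\gamma\in\TT\mid\operatorname{Re}\gamma\le\frac12\}$, and let $D_N$ be the restriction to $\Gamma$ of the $C(\TT)$-algebra $\Cs(\Heis_N(\ZZ))$. Let $\Delta\subset\RR^3$ be the standard 2-simplex. For a unital nuclear C*-algebra $D$, the threefold join $D^{\star3}\subset C(\Delta,D^{\otimes3})$ is the C*-algebra generated by the functions $s\mapsto s_id^{(i)}$. Here $d^{(i)}$ denotes $d\in D$ placed in the $i$-th factor. The join is a $C(\Delta)$-algebra with fibres $\bigotimes_{s_i>0}D$.

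\begin{lemma}\label{join}
Let $w\in\Cs(\Heis_1(\ZZ))$ be the central generator. For some $N$, the unitary $w\otimes1$ is homotopic to $1$ in $\Cs(\Heis_1(\ZZ))\otimes D_N^{\star3}$.
\end{lemma}

\begin{proof}
The algebras $D_N$ form an increasing sequence. The fibre of the limit $D_\infty$ at $\gamma\in\Gamma$ is the infinite tensor power of the rotation algebra with parameter $\gamma\ne1$. If $\gamma$ is a root of unity, this rotation algebra is homogeneous without characters. Otherwise it has a unital finite-dimensional subalgebra without characters \cite{BKR}. By Theorem \ref{js}(i) and (ii), $D_\infty$ is $\cZ$-stable. By (ii) again, so is $D_\infty^{\star3}$.

Since $w$ is a commutator, its $\K_1$-class vanishes. Theorem \ref{js}(iii) now gives the homotopy for $N=\infty$. The union of the $D_N^{\star3}$ is dense in $D_\infty^{\star3}$, so a homotopy exists at a finite stage.
\end{proof}

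To map the model into $\cN$, we need pairs of almost central elements that are far from commuting with each other. Choose finite sets $\emptyset=R_0\subset R_1\subset\dotsb$ with union $R$. Call $(a,a')\in R^2$ \emph{$j$-good at $\chi$} if
\[
\operatorname{Re}\chi(aa')<\tfrac12\qquad\text{and}\qquad|\chi(ac)-1|,\ |\chi(a'c)-1|<2^{-j}\quad\text{for all }c\in R_j .
\]
This is an open condition on $\chi$, and it becomes stronger as $j$ grows.

\begin{lemma}\label{good}
Every $\chi\ne\eps$ has a $0$-good pair. For each $j$, all but finitely many $\chi\in X$ have a $j$-good pair.
\end{lemma}

\begin{proof}
A non-trivial subgroup of $\TT$ contains an element with negative real part. This proves the first statement.

Fix $j$, and partition $\TT^{R_j}$ into $M$ sets of diameter less than $2^{-j}$ in the supremum metric. For any $\chi$, the group $R$ is then covered by $M$ translates of
\[
E=\{a\in R\mid|\chi(ac)-1|<2^{-j}\text{ for all }c\in R_j\}.
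\]
So $\mu(E)\ge1/M$ for an invariant mean $\mu$ on $R$.

Suppose that $\chi$ has no $j$-good pair, and put $\chi^a=\chi(a\,\cdot)$. Then $|\mu(1_E\chi^a)|\ge\mu(E)/2$ for all $a\in E$. Distinct characters are orthonormal with respect to $\mu$. By Bessel's inequality, the set $\{\chi^a\mid a\in E\}$ has at most $4/\mu(E)\le4M$ elements. So the group $\{\chi^a\mid a\in R\}$ has at most $4M^2$ elements, and it contains $\chi$. Since $R/nR$ is finite for all $n\ge1$, only finitely many characters have order at most $4M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
Take $N$ from Lemma \ref{join} and put $r_0=3N+2$. The elements $b_k$ only involve the first of the $r$ coordinates. We reserve the second coordinate, and choose three disjoint blocks of $N$ further coordinates.

By Lemma \ref{good}, there are closed neighbourhoods $X=X_0\supset X_1\supset\dotsb$ of $\eps$, with intersection $\{\eps\}$, such that every $\chi\in X_j\setminus\{\eps\}$ has a $j$-good pair. For each $\chi\in X_j\setminus X_{j+1}$, choose such a pair and an open neighbourhood of $\chi$ that misses $X_{j+1}$ and on which the pair stays $j$-good.

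The space $X$ is an inverse limit of a sequence of 2-tori. So $X\setminus\{\eps\}$ is metrisable of dimension at most two. By Ostrand's theorem \cite[Section 3.2]{En}, our cover has an open refinement consisting of three families of pairwise disjoint sets. We obtain an open cover $O_1,O_2,O_3$ of $X\setminus\{\eps\}$ and locally constant maps $(a_i,a_i'):O_i\to R^2$ such that
\begin{equation}\label{pairs}
(a_i(\chi),a_i'(\chi))\text{ is $j$-good at $\chi$ whenever }\chi\in O_i\cap X_j .
\end{equation}
Let $h=(h_1,h_2,h_3):X\setminus\{\eps\}\to\Delta$ be a partition of unity subordinate to this cover.

For $\chi\in O_i$, map $\Heis_N(\ZZ)$ into the $i$-th block of $G$ by $(x,y,c)\mapsto(a_ix,a_i'y,a_ia_i'c)$. Since $\chi(a_ia_i')\in\Gamma$, this induces a unital *-homomorphism $\pi_{i,\chi}:D_N\to A_\chi$. For $d\in D_N$, the section $\chi\mapsto\pi_{i,\chi}(d)$ is continuous on $O_i$, and by \eqref{pairs} it is asymptotically central. Indeed, both properties hold for the generators of $D_N$. So $h_i(\chi)\pi_{i,\chi}(d)$, extended by zero, defines an element of $\cN$.

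For fixed $\chi$, the maps $\pi_{i,\chi}$ have commuting ranges. Hence the formula
\[
\Psi(f)_\chi=\Bigl(\bigotimes_{h_i(\chi)>0}\pi_{i,\chi}\Bigr)\bigl(f(h(\chi))\bigr)
\]
defines a unital *-homomorphism from $D_N^{\star3}$ to the bounded sections. It maps the generators into $\cN$, so its range lies in $\cN$.

Finally, map $\Heis_1(\ZZ)$ into the second coordinate by $(x,y,c)\mapsto(x,zy,zc)$. This gives a unital *-homomorphism $\Cs(\Heis_1(\ZZ))\to\cN$ which sends $w$ to $u_z$ and whose range commutes with that of $\Psi$. The product of the two maps carries the homotopy of Lemma \ref{join} to the required one.
\end{proof}

\begin{proposition}\label{iso}
If $r\ge r_0$, then $A'\cong A$.
\end{proposition}

\begin{proof}
For $k=1,2$, let $\rho_k:[0,1]\to\cN$ be a path of unitaries from $1$ to $u_{z_k}$. Let $(\chi,t)\in\widetilde X$ with $\chi\ne\eps$. Since $\chi(z_k)=\e(T(tz_k))$, the formula
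\[
\e(s)\longmapsto\e(sT(tz_k))\,\rho_k(s)_\chi^*\qquad(0\le s\le1)
\]
defines a unitary in $C(\TT)\otimes(A_\chi\cap\{u_{b_1},u_{b_2}\}')$. Let $W_k(\chi,t)\in A_\chi$ be its image under the *-homomorphism $f\otimes a\mapsto f(u_{b_k})a$.

Replacing $t$ by $t+n_j$ multiplies the loop by $\e(s)^{\delta_{jk}}$, and so multiplies $W_k$ by $u_{b_k}^{\delta_{jk}}$. Both $W_k$ commute with $u_{b_1}$ and $u_{b_2}$. So the unitary $W=W_1W_2$ satisfies
\begin{equation}\label{W}
W(\chi,t+n_k)=u_{b_k}W(\chi,t).
\end{equation}
Piecewise linear interpolation in $s$ approximates $W_k$, uniformly in $\chi$ and for bounded $t$, by finite sums
\[
\sum_lf_l(u_{b_k})\,\e(s_lT(tz_k))\,\rho_k(s_l)_\chi^*\qquad\text{with }f_l\in C(\TT).
\]
Hence $W$ is continuous, and it is asymptotically central as $(\chi,t)\to(\eps,0)$.

For $a\in A'$ put
\[
\alpha(a)_\chi=W(\chi,t)^*a(\chi,t)W(\chi,t)\quad(\chi\ne\eps),\qquad\alpha(a)_\eps=a(\eps,0).
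\]
By \eqref{W}, the first expression does not depend on $t$. So $\alpha(a)$ is a section over $X$ which is continuous away from $\eps$. Near $(\eps,0)$, the section $a$ agrees with an element of $A$. Therefore $\|\alpha(a)_\chi-a(\chi,t)\|\to0$ as $(\chi,t)\to(\eps,0)$, and $\alpha(a)$ is continuous at $\eps$ too. Thus $\alpha:A'\to A$ is a $C(X)$-linear *-homomorphism. It is bijective on every fibre, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $R=\overline R$, then $m\bar m\in S$ for all $m\in S$. So $R$ is free over the binomial ring $R\cap\QQ$ with basis $1,\zeta$, and Theorem \ref{A}(i) applies. If $R\ne\overline R$, then $G\not\cong H$ by Lemma \ref{arf}. Propositions \ref{morita} and \ref{iso} give the Morita equivalence and the isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Choose primes $\pi_1,\pi_2,\dots$ of $\cO$ above distinct rational primes congruent to $1$ modulo $3$, and put $R^{(j)}=\cO[1/\pi_j]$. For $i\ne j$ we have $\Hom(R^{(i)},R^{(j)})=0$. To see this, evaluate $a\mapsto\alpha a+\beta\bar a$ at $\pi_i^{-k}$ and take valuations at $\pi_i$ and $\bar\pi_i$.

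Let $G_j$ and $H_j$ be the two groups associated with $R^{(j)}$ and $r=r_0$. Consider the direct sums $L=\bigoplus_jL_j$ with $L_j\in\{G_j,H_j\}$. Their C*-algebras $\bigotimes_j\Cs(L_j)$ are all isomorphic. On the other hand $\nu_{R^{(j)}}(L)=\nu_{R^{(j)}}(L_j)$, so by Lemma \ref{arf} the group $L$ determines every $L_j$. Sums over $j\le m$ give $2^m$ groups of finite rank, and sums over all $j$ give continuum many countable groups.
\end{proof}

\end{document}
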